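\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\diam}{diam}

\title{Hitting times of arbitrary closed sets\footnotetext{2020 MS Classification:
Primary 60J65, 60J45; Secondary 35K08, 31C15, 60J60.
{\it Key words and phrases}: first hitting time, hazard rate, capacity, heat kernel,
parabolic Harnack inequality, Bessel process.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sigma$ be the first hitting time of a closed set $K$ by a symmetric diffusion satisfying the parabolic Harnack inequality. We show that the hazard rate of $\sigma$ is comparable to an explicit integral of local capacities of $K$ against the heat kernel. Nothing is lost in the exponential factor, no regularity of $K$ is needed, and the constants do not depend on $K$. The estimate holds on an interval $(0,t]$ if and only if the survival probability is doubling there. This is always the case up to the time needed to diffuse over the distance to $K$, and it is the case at all times for large classes of sets. For Brownian motion in $\R^n$ we also find the leading term of the density, with an error bound that is uniform over all closed sets. The known sharp estimates for balls and for Bessel processes correspond to a target consisting of one point.
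\end{abstract}

\section{Introduction}

The {\it first hitting time} of a set $K$ is one of the basic objects of parabolic potential theory. Its density is the total flux of heat into $K$ produced by an instantaneous point source. It enters the study of Dirichlet heat kernels, of Wiener sausages and, through subordination, of Poisson kernels in hyperbolic spaces. For Brownian motion and a ball the problem is one about a {\it Bessel process}. In this case Byczkowski, Ma\l{}ecki and Ryznar \cite{BMR}, starting from an integral formula of \cite{BR}, bounded the density from above and from below by multiples of one and the same function of time and space. The general theory of Grigor'yan and Saloff-Coste \cite{GSC} covers compact subsets of manifolds. However, its upper and lower bounds contain factors $\exp(-cd^2/t)$, where $d$ is the distance to $K$, with two different values of $c$. Their ratio is therefore unbounded when $t$ is small compared with $d^2$.

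The aim of this paper is to obtain estimates as precise as those of \cite{BMR} for every closed set, and on every space which satisfies the parabolic Harnack inequality. At this precision the answer cannot be expressed by the distance and the total capacity of $K$. The power of $t$ in front of the exponential depends on the fine structure of $K$, and a massive remote part may outweigh a thin part nearby. What is needed is a Wiener-type integral in which each part of $K$ is examined at its own scale.

We describe the results for Brownian motion $X$ in $\R^n$, with transition density $p_t(x,y)$. Let $\sigma$ be the hitting time of a closed set $K$, and for $x\notin K$ put
$$
F(t)=\PP_x(\sigma>t),\qquad q(x,t)=\frac{\PP_x(\sigma\in dt)}{dt}.
$$
For compact $H$ let $\Cp_r(H)$ be the infimum of $\int(\frac12|\nabla f|^2+r^{-2}f^2)$ over the functions $f$ with $f\ge1$ near $H$. Define
$$
S(x,t)=\int_{\R^n}p_t(x,y)\,\frac{\Cp_\rho\big(K\cap\bar B(y,\rho)\big)}{|B(y,\rho)|}\,dy,
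\qquad \rho=\frac{t}{\sqrt{t+|x-y|^2}}.
$$
The radius $\rho$ is the length over which diffusion competes with the velocity needed to reach $y$ at time $t$. We consider the doubling condition
\begin{equation}\label{D}
F(s/2)\le A\,F(s)\qquad\text{for all }0<s\le t .
\end{equation}

\begin{center}
{\bf Uniform estimate for hitting an arbitrary closed set.}
\end{center}
If \eqref{D} holds, then
$$
q(x,t)\approx \PP_x(\sigma>t)\,S(x,t),
$$
with constants depending only on $n$ and $A$. Conversely, this estimate on $(0,t]$ implies \eqref{D}. For $t\le d(x,K)^2$ condition \eqref{D} is automatic, and $q(x,t)\approx S(x,t)$ with constants depending only on $n$.

\medskip
Condition \eqref{D} says that $K$ does not trap the process. It holds at all times if $K$ is convex, if $K$ is any compact set seen from a distance comparable to its diameter or larger, and if the complement of $K$ is an unbounded inner uniform domain. When it fails, we obtain only the upper bound $q\le CS$. Theorem~\ref{main} gives the same result for all diffusions with two-sided Gaussian or sub-Gaussian heat kernel bounds. There $p_t$ is the true heat kernel, so the estimate is sharp even when the exact exponent of $p_t$ is unknown.

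In $\R^n$ we can go beyond comparability. Let
$$
\varphi(y)=\EE_y\exp\Big(-\int_0^\sigma\frac{|X_s-x|^2}{2t^2}\,ds\Big),\qquad
J(x,t)=\frac n{2t}\int_{\R^n}p_t(x,y)\varphi(y)\,dy .
$$
Thus $\varphi$ is the equilibrium potential of $K$ for a harmonic oscillator centred at $x$, and $J$ is obtained from a stationary problem.

\begin{center}
{\bf Leading term of the density.}
\end{center}
If \eqref{D} holds, then the hazard rate $q(x,t)/F(t)$ is asymptotic to $J(x,t)$ as $tS(x,t)\to0$, uniformly in $K$, $x$ and $t$. In particular, for every closed set,
$$
q(x,t)=J(x,t)\Big(1+O\Big(\frac{t}{d(x,K)^2}\Big)\Big),\qquad \frac t{d(x,K)^2}\to0,
$$
where the error bound depends only on $n$ and its order cannot be improved.

\medskip
Let us compare this with earlier work. For balls, the bounds of \cite{BMR} were complemented by formulas of Hamana and Matsumoto \cite{HM} and by asymptotics of Uchiyama \cite{U1}. For a fixed compact set and a fixed starting point, the tail of $\sigma$ was found by Hunt \cite{Hunt} and Spitzer \cite{Sp}. The result closest to ours is due to Uchiyama \cite{U2}. For a fixed bounded set in $\R^n$ and $t\to\infty$, he found the leading term of $q$ when $|x|/t$ stays bounded. When $|x|/t\to\infty$ he obtained, under a regularity assumption, a weak limit of an exponentially reweighted hitting distribution, which does not determine the order of $q$. In the general setting, Li and Lou \cite{LL} have recently estimated the distribution function of $\sigma$ for arbitrary sets, with a small loss in the exponent. Benjamini, Pemantle and Peres \cite{BPP} express hitting probabilities up to a factor $2$ by a Martin capacity; that is a global variational quantity and gives no pointwise information on densities. We know of no earlier matching bounds for the density which apply to sets without regularity.

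The proofs use no explicit formula for the law of $\sigma$. The idea of comparing a hitting probability with a capacity times a heat kernel is taken from \cite{GSC}, and the link between capacity and the volume of a sausage is classical \cite{Sp}. We apply both on cells of the variable size $\rho$. The main point is to show that the cells do not screen one another by more than a constant factor, and to do so at a fixed time rather than on average.

The paper is organized in the following way. Section~2 contains the assumptions and a representation of the density. The two-sided estimate is proved in Section~3 and the asymptotic formula in Section~4. In Section~5 we verify \eqref{D} in the cases listed above, and we evaluate $S$ for small targets, Bessel processes and fractal sets. The comparisons of heat kernels and a covering lemma are proved in the Appendix.

We write $f\approx g$ if $f/g$ lies between two positive constants. The letters $c,C,\gamma,\kappa$ denote positive constants which may change from line to line. Unless we indicate otherwise, they depend only on the constants in the assumptions of Section~2.1 and, wherever \eqref{D} is assumed, on $A$.

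\section{Preliminaries}

\subsection{Diffusions and heat kernels}

Let $(M,d)$ be a geodesic metric space whose closed balls $\bar B(x,r)$ are compact. Let $m$ be a Radon measure with full support and $V(x,r)=m(B(x,r))$. We consider a conservative $m$-symmetric diffusion $X$ with regular Dirichlet form $\mathcal E$, semigroup $P_t$ and jointly continuous transition density $p_t(x,y)$. Fix $\beta\ge2$ and put
$$
\theta=\frac{\beta}{\beta-1}\in(1,2],\qquad \Phi(\ell,t)=\big(\ell\,t^{-1/\beta}\big)^\theta,\qquad
\rho_t(\ell)=\Big(\frac t{1+\Phi(\ell,t)}\Big)^{1/\beta}.
$$
We assume that $V(x,2r)\le CV(x,r)$ for all $x$ and $r$, and that for all $x,y$ and $t>0$
\begin{equation}\label{HK}
\frac{c}{V(x,t^{1/\beta})}\,e^{-b_1\Phi(d(x,y),t)}\le p_t(x,y)\le \frac{C}{V(x,t^{1/\beta})}\,e^{-b_2\Phi(d(x,y),t)},
\end{equation}
where $b_1\ge b_2>0$. With $\beta=2$ this covers $\R^n$, manifolds of non-negative Ricci curvature, uniformly elliptic operators in divergence form and Bessel processes of index $\mu\ge0$. With $\beta>2$ it covers the Sierpi\'nski gasket and carpet. Integration of the upper bound gives
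\begin{equation}\label{tail}
\PP_w\big(d(w,X_u)\ge\ell\big)\le Ce^{-c\Phi(\ell,u)}.
\end{equation}

For a closed set $H$ let $\sigma_H=\inf\{t\ge0:X_t\in H\}$. For an open set $D$ let $P^D_t$ be the semigroup of $X$ killed on leaving $D$. Its kernel $p^D_t\le p_t$ is symmetric and continuous on $(0,\infty)\times D\times D$, and we set it equal to $0$ elsewhere. Our assumptions are equivalent to the scale invariant parabolic Harnack inequality \cite{BBK,BGK}. We use it in the following form, obtained from the usual one by chaining along geodesics: if $f\ge0$, $B(z,2r)\subset D$ and $s\ge r^\beta$, then
\begin{equation}\label{PH}
P^D_sf(w)\le C\,P^D_{s+r^\beta}f(w'),\qquad w,w'\in B(z,r).
\end{equation}

We need to know how $p_t(x,y)$ varies, up to constant factors, far from the diagonal. For non-negative Ricci curvature, statements of this kind go back to Li and Yau \cite{LY} and Hamilton \cite{Ha}; see \cite{LYD} for recent work on Dirichlet spaces. The following lemma is derived from \eqref{HK} in the Appendix.

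\begin{lem}\label{kernel}
{\rm(a)} For every $b>0$ and every sufficiently large $\Lambda$ there is $C=C(\Lambda)$ such that, for $\Lambda\le\Lambda'\le\Lambda+1$, $u>0$ and $w,w',z\in M$,
$$
p_u(w,z)\le C\exp\Big(b\,\Phi(d(w,w'),u)-\frac{b_2}2\Phi(d(w,z),u)\Big)\,p_{\Lambda'u}(w',z).
$$
Let now $x,y\in M$, $t>0$, $N=1+\Phi(d(x,y),t)$ and $\rho=\rho_t(d(x,y))$. Then

{\rm(b)} $c\,e^{chN/t}\le p_{t+h}(x,y)/p_t(x,y)\le C\,e^{ChN/t}$ for $0\le h\le t$;

{\rm(c)} $p_t(x,y')\le C\,e^{Cd(y,y')/\rho}\,p_t(x,y)$ for every $y'\in M$;

{\rm(d)} $p_s(x,y)\le C(t/s)^\gamma\,e^{-c(1-s/t)\Phi(d(x,y),s)}\,p_t(x,y)$ for $0<s\le t$.
\end{lem}

\subsection{Capacity}

Write $\PP_m=\int\PP_w\,m(dw)$. For compact $H$ and $r>0$ let
$$
\Cp_r(H)=\inf\Big\{\mathcal E(f,f)+r^{-\beta}\!\int f^2dm:\ f\ge1\text{ near }H\Big\}
=r^{-\beta}\,\EE_m e^{-\sigma_H/r^\beta};
$$
for the second equality see \cite[Section 4.2]{FOT}. This capacity is monotone and subadditive in $H$. The function $W_H(a)=\PP_m(\sigma_H\le a)$ is non-decreasing, and it is subadditive in $a$ because $m$ is invariant. Since $\Cp_r(H)=r^{-2\beta}\int_0^\infty e^{-a/r^\beta}W_H(a)\,da$, we get
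\begin{equation}\label{W}
c\,(a\wedge r^\beta)\Cp_r(H)\le W_H(a)\le C\,(a+r^\beta)\Cp_r(H),\qquad a>0.
\end{equation}
In particular $\Cp_r(H)\approx\Cp_{r'}(H)$ when $r\approx r'$. Under $\PP_m$ the law of $(X_s)_{s\le a}$ is invariant under time reversal, and so is the event $\{\sigma_H\le a\}$. By the strong Markov property, for $f\ge0$,
\begin{equation}\label{rev}
\int f(w)\,\PP_w(\sigma_H\le a)\,m(dw)=\EE_m\big[P_{a-\sigma_H}f(X_{\sigma_H});\ \sigma_H\le a\big].
\end{equation}

\begin{lem}\label{local}
Let $H\subset\bar B(y,r)$ be compact. Then $\Cp_r(H)\le Cr^{-\beta}V(y,r)$. For $0<\eta\le1$ and $d(w,y)\le Rr$,
$$
\PP_w(\sigma_H\le\eta r^\beta)\ge c(\eta,R)\,\frac{r^\beta\Cp_r(H)}{V(y,r)}.
$$
\end{lem}

\begin{proof}
By the strong Markov property and \eqref{HK}, $V(y,r)=\PP_m(X_{2r^\beta}\in B(y,r))\ge cW_H(r^\beta)$. This gives the first claim. Next let $a=\eta r^\beta/2$. Apply \eqref{rev} to the indicator of the complement of $B(y,R'r)$ and use \eqref{tail}. For large $R'$ we obtain $\int_{B(y,R'r)}\PP_z(\sigma_H\le a)\,m(dz)\ge W_H(a)/2$. On this ball $p_a(w,z)\ge c(\eta,R)/V(y,r)$. The Markov property at time $a$ and \eqref{W} finish the proof.
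\end{proof}

\subsection{Representation of the density}

From now on $K$ is a closed set, $D=M\setminus K$ and $\sigma=\sigma_K$.

\begin{lem}\label{rep}
Let $z\in D$ and let $\psi\ge0$ be a bounded Borel function. The measure $\EE_z[\psi(X_\sigma);\sigma\in ds]$ has a continuous density $q(z,s;\psi)$ on $(0,\infty)$, and for every $0<a<s$
\begin{equation}\label{formula}
q(z,s;\psi)=\frac1a\int_D\EE_w\big[p^D_{s-\sigma}(z,w)\,\psi(X_\sigma);\ \sigma\le a\big]\,m(dw).
\end{equation}
Moreover, $q(\cdot,s+u;\psi)=P^D_u\,q(\cdot,s;\psi)$ for $u>0$.
\end{lem}

\begin{proof}
Let $f\ge0$ be a Borel function supported in $(a,\infty)$. By the Markov property at time $v$,
$$
\EE_z[\psi(X_\sigma)f(\sigma);\,v<\sigma\le v+a]=\int_Dp_v^D(z,w)\,\EE_w[\psi(X_\sigma)f(v+\sigma);\,\sigma\le a]\,m(dw).
$$
Integrate over $v>0$. The left side becomes $a\,\EE_z[\psi(X_\sigma)f(\sigma)]$. On the right side we substitute $s=v+\sigma$. Hence \eqref{formula} is a density on $(a,\infty)$. It is continuous by dominated convergence, and therefore it does not depend on $a<s$. The last claim follows from \eqref{formula} and the semigroup property.
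\end{proof}

We write $q(z,s;\Gamma)$ if $\psi$ is the indicator of $\Gamma$, and $q(z,s)$ if $\psi=1$. For $z\in K$ we put $q=0$. If $\sigma\le a\le s/2$, then $p^D_{s-\sigma}\le Cp_s$ by Lemma~\ref{kernel}(d). Thus \eqref{formula} gives $q(z,s)\le C/s$. Combined with \eqref{rev}, it also gives, for compact $H\supset K\cap\Gamma$ and $0<a\le s/2$,
\begin{equation}\label{star}
q(z,s;\Gamma)\le C\,\frac{W_H(a)}a\,\sup_{y\in H}p_{s+a}(z,y),\qquad
\int q(z,s;\Gamma)\,m(dz)\le\frac{W_H(a)}a .
\end{equation}

\section{Uniform estimates of the density}

For $x\notin K$ let $F(s)=\PP_x(\sigma>s)$ and
\begin{equation}\label{S}
S(x,t)=\int_Mp_t(x,y)\,\frac{\Cp_\rho\big(K\cap\bar B(y,\rho)\big)}{V(y,\rho)}\,m(dy),\qquad\rho=\rho_t(d(x,y)).
\end{equation}

\begin{thm}\label{main}
Let $K\subset M$ be closed, $x\notin K$ and $t>0$.

{\rm(i)} We always have $q(x,t)\le CS(x,t)$ and $S(x,t)\le C/t$.

{\rm(ii)} If \eqref{D} holds, then
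$$
q(x,t)\approx\PP_x(\sigma>t)\,S(x,t).
$$

{\rm(iii)} Conversely, if $q(x,s)\le A'F(s)S(x,s)$ for all $s\le t$, then \eqref{D} holds with $A=2^{CA'}$.

\noindent The constants do not depend on $K$, $x$ or $t$.
\end{thm}

We first decompose $S$ into cells. Part (i) then follows from Lemma~\ref{cell}. Proposition~\ref{distant} settles the case of a distant target, and Lemmas~\ref{surv}--\ref{thin} reduce the general case to that one.

Rescaling the time, the metric and the measure changes neither the constants in our assumptions nor the quantities $tq$, $tS$ and $F(t)$. So we assume that $t=1$ and $V(x,1)=1$. Put
$$
|y|=d(x,y),\qquad N(y)=1+|y|^\theta,\qquad\rho(y)=N(y)^{-1/\beta},
$$
and note that $N(y')\le3N(y)$ if $d(y,y')\le1$. Choose points $y_i$ so that the balls $B(y_i,\rho(y_i)/3)$ form a maximal disjoint family. Let
$$
N_i=N(y_i),\quad\rho_i=\rho(y_i),\quad\delta_i=\rho_i^\beta=1/N_i,\quad B_i=\bar B(y_i,\rho_i),\quad K_i=K\cap B_i,
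$$
$$
k_i=\Cp_{\rho_i}(K_i),\qquad\pi_i=k_i\,p_1(x,y_i),\qquad\eps=\sum_i\pi_i ,
$$
and write $\sigma_i$, $W_i$ for $\sigma_{K_i}$, $W_{K_i}$. By Lemma~\ref{cover} in the Appendix, the {\it cells} $B_i$ form a locally finite cover of $M$, and
\begin{equation}\label{sum}
S(x,1)\approx\eps,\qquad\sum_{N_i\le R}k_i\le CR^\gamma\quad(R\ge1).
\end{equation}
We fix a Borel partition of $M$ into sets $Q_i\subset B_i$.

If $|z|\le1$ and $1/8\le s\le1$, then $1+\Phi(d(z,y_i),s)\approx N_i$. Hence Lemma~\ref{kernel}(b),(c) gives, for every fixed $R$,
\begin{equation}\label{slow}
p_{s'}(z,y)\approx p_s(z,y_i)\qquad\text{if }y\in B_i,\ s'\ge1/8,\ |s'-s|\le R\delta_i ,
\end{equation}
with constants depending on $R$. Next, $ce^{-b_1N_i}\le p_1(x,y_i)\le Ce^{-b_2N_i}$. Put $b=b_2/4$. By \eqref{sum},
\begin{equation}\label{far}
\sum_{N_i>L}e^{bN_i}\pi_i\le Ce^{-bL},\qquad L\ge0.
\end{equation}
In particular $\eps\le C$. For every $\alpha>0$ there are $\kappa$ and $C$, depending on $\alpha$, such that
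\begin{equation}\label{power}
\sum_ik_ie^{-\alpha N_i}\le C\eps^\kappa .
\end{equation}
Indeed, the terms with $N_i\le(2b_1)^{-1}\log(1/\eps)$ add up to at most $C\eps^{1/2}$, and the others are estimated by \eqref{sum}.

\begin{lem}\label{cell}
Let $|z|\le1$, $1/2\le T\le1$, $0<s\le T$, and let $\Gamma\subset B_i$ be a Borel set. If $s\ge1/8$ or $d(z,K\cap\Gamma)\ge1$, then
$$
q(z,s;\Gamma)\le C\,k_i\,e^{-c(T-s)N_i}\,p_T(z,y_i).
$$
\end{lem}

\begin{proof}
Let $H$ be the closure of $K\cap\Gamma$ and $a=s\delta_i/2$. By \eqref{star} and \eqref{W},
$$
q(z,s;\Gamma)\le C\,s^{-1}k_i\sup_{y\in H}p_{s+a}(z,y).
$$
For $s\ge1/8$ the claim follows from \eqref{slow} and Lemma~\ref{kernel}(d). For $s<1/8$ we have $s+a\le T/2$. Since $d(z,y)\ge1$ for $y\in H$, we also have $\Phi(d(z,y),s+a)\ge c(N_i+s^{1-\theta})$. So the exponential factor in Lemma~\ref{kernel}(d) absorbs all negative powers of $s$, and $p_T(z,y)\approx p_T(z,y_i)$ by \eqref{slow}.
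\end{proof}

\begin{prop}\label{distant}
Suppose that $K\cap B(x,1)=\emptyset$ and $1/2\le T\le1$. Then
$$
q(x,T)\approx\Sigma_T:=\sum_ik_i\,p_T(x,y_i).
$$
\end{prop}

\begin{proof}
The upper bound follows from Lemma~\ref{cell}. For the lower bound we first show that
\begin{equation}\label{land}
\PP_x\big(\sigma\le T,\ X_T\in B(y_i,\rho_i/3)\big)\ge c\,\delta_ik_i\,p_T(x,y_i).
\end{equation}
By \eqref{slow}, the process is in $B_i$ at time $T-\delta_i/4$ with probability at least $c\,p_T(x,y_i)V(y_i,\rho_i)$. By Lemma~\ref{local}, it then meets $K_i$ within time $\delta_i/8$ with probability at least $c\,\delta_ik_i/V(y_i,\rho_i)$. The time remaining until $T$ lies between $\delta_i/8$ and $\delta_i/4$, so by \eqref{HK} it ends in $B(y_i,\rho_i/3)$ with probability at least $c$. This proves \eqref{land}.

The balls in \eqref{land} are disjoint. Also, \eqref{tail} gives $\EE_zN(X_u)\le CN(z)$ for $u\le1$. Multiplying \eqref{land} by $N_i$, summing, and using the strong Markov property, we obtain
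\begin{align}
\Sigma_T&\le C\,\EE_x[N(X_T);\sigma\le T]\le C\,\EE_x[N(X_\sigma);\sigma\le T]\nonumber\\
&\le C\sum_iN_i\int_0^Tq(x,s;Q_i)\,ds.\label{mass}
\end{align}
Let $R\ge4$, and split the $i$-th integral at $s_i=\max(T-R/N_i,1/R)$. By Lemma~\ref{cell},
$$
N_i\int_0^{s_i}q(x,s;Q_i)\,ds\le C\big(e^{-cR}+1/R\big)\,k_i\,p_T(x,y_i).
$$
We fix $R$ so large that these terms contribute at most $\Sigma_T/2$ to the right side of \eqref{mass}.

Now let $s_i\le s<T$. We apply \eqref{PH} with $f=q(\cdot,s/2;Q_i)$ and $z=w=w'=x$, in $j=\lceil2^\beta R\rceil$ consecutive steps with $r^\beta=(T-s)/j$. This is allowed because $B(x,1)\subset D$, $r\le1/2$ and $r^\beta\le s/2$. We get $q(x,s;Q_i)\le C(R)\,q(x,T;Q_i)$. As $N_i(T-s_i)\le R$, we conclude that
$$
\Sigma_T/2\le C(R)\sum_iq(x,T;Q_i)=C(R)\,q(x,T).\qedhere
$$
\end{proof}

In the next three lemmas $K$ may come arbitrarily close to $x$, and we assume \eqref{D} with $t=1$.

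\begin{lem}\label{surv}
There is $\Lambda\ge2$ such that
$$
p^D_u(x,z)\le C\,F(u)\,p_{\Lambda u}(x,z),\qquad0<u\le1,\ z\in M.
$$
\end{lem}

\begin{proof}
Let $u_j=2^{-j}u$, $c_0=1-2^{-1/(2\beta)}$ and $R\ge1$. If $|X_u|\ge Ru^{1/\beta}$, then for some $j\ge0$ we have $d(X_{u_{j+1}},X_{u_j})\ge c_02^{-j/(2\beta)}Ru^{1/\beta}$. By the Markov property at $u_{j+1}$, \eqref{tail} and \eqref{D},
$$
\PP_x\big(|X_u|\ge Ru^{1/\beta},\sigma>u\big)\le CF(u)\sum_{j\ge0}A^{j+1}\exp\big(-cR^\theta2^{j\theta/(2\beta)}\big)\le CF(u)e^{-cR^\theta}.
$$
Hence $\EE_x[e^{b'\Phi(|X_u|,u)};\sigma>u]\le CF(u)$ for some $b'>0$. We use this at time $u/2$, together with Lemma~\ref{kernel}(a) for $b'$, $w=X_{u/2}$ and $w'=x$. The result is
$$
p^D_u(x,z)\le\EE_x\big[p_{u/2}(X_{u/2},z);\sigma>u/2\big]\le CF(u/2)\,p_{\Lambda u}(x,z),
$$
and $F(u/2)\le AF(u)$.
\end{proof}

\begin{lem}\label{near}
For every $R>0$ we have $q(x,1)\ge c(R)\,F(1)\sum_{|y_i|\le R}\pi_i$.
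\end{lem}

\begin{proof}
By Lemma~\ref{surv} and \eqref{tail} there is $R'$ such that $\int_{B(x,R')}p^D_1(x,w)\,m(dw)\ge F(1)/2$. For $0<\eta\le1/2$ let $g(w)=\inf_{1-\eta\le s\le1}p^D_s(x,w)$. By the spectral theorem and Lemma~\ref{surv},
$$
\|p_1^D(x,\cdot)-g\|_2\le\int_{1-\eta}^1\|\partial_sp_s^D(x,\cdot)\|_2\,ds\le C\eta\,\|p^D_{1/4}(x,\cdot)\|_2\le C\eta F(1).
$$
Fix $\eta$ so small that $\int_{B(x,R')}g\,dm\ge F(1)/4$. Formula \eqref{formula} with $a=\eta$ gives
$$
q(x,1)\ge\int g(w)\,\PP_w(\sigma\le\eta)\,m(dw)\ge\frac{F(1)}4\inf_{|w|\le R'}\PP_w(\sigma\le\eta).
$$
By Lemma~\ref{local} the infimum is at least $c(R)\pi_i$ for every $i$ with $|y_i|\le R$. The number of such $i$ is at most $C(R)$.
\end{proof}

\begin{lem}\label{thin}
For $0<u\le1/\Lambda$,
$$
F(u)-F(1)\le\int p^D_u(x,z)\,\PP_z(\sigma\le1)\,m(dz)\le C\,F(u)\,u^{-\gamma}\eps^\kappa .
$$
\end{lem}

\begin{proof}
The first inequality is the Markov property. By Lemmas~\ref{surv} and \ref{kernel}(d), we have $p_u^D(x,z)\le CF(u)u^{-\gamma}p_1(x,z)$. By \eqref{rev}, \eqref{W} and \eqref{HK},
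$$
\int p_1(x,z)\PP_z(\sigma\le1)\,m(dz)\le\sum_iW_i(1)\sup_{y\in B_i,\,1\le s\le2}p_s(x,y)\le C\sum_ik_ie^{-cN_i}.
$$
It remains to apply \eqref{power}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{cell} with $z=x$ and $s=T=1$ gives $q(x,1)\le C\eps$. As $\eps\le C$, this proves (i). Under the assumption of (iii), part (i) gives $-(\log F)'(s)\le CA'/s$, and we integrate this over $[s/2,s]$.

We turn to (ii), where we may assume that $\eps>0$. We shall choose a small constant $\eps_0$. If $\eps<\eps_0$, put $L=(2/b)\log(1/\eps)$. Then \eqref{far} and Lemma~\ref{thin} give
\begin{equation}\label{L}
\sum_{N_i>L}e^{bN_i}\pi_i\le C\eps^2,\qquad F(1/L)\le2F(1).
\end{equation}

{\it Upper bound.} Let $a=\delta_i/4$ and $0\le v\le a$. We apply Lemma~\ref{surv} on the time interval $[0,a]$, and then \eqref{D} and Lemma~\ref{kernel}(d):
$$
p^D_{1-v}(x,w)\le CF(a)\,p_{1-v+(\Lambda-1)a}(x,w)\le CF(\delta_i)\,p_{1+\Lambda\delta_i}(x,w).
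$$
Insert this in \eqref{formula} and use \eqref{rev}, \eqref{W} and \eqref{slow}. We get $q(x,1;Q_i)\le CF(\delta_i)\pi_i$. By \eqref{D},
$$
F(\delta_i)\le AN_i^{\log_2A}F(1)\le Ce^{bN_i}F(1).
$$
Hence $q(x,1)\le CF(1)$ by \eqref{far}, which suffices if $\eps\ge\eps_0$. If $\eps<\eps_0$, then \eqref{L} shows that the cells with $N_i\le L$ contribute at most $CF(1)\eps$, and the others at most $CF(1)\eps^2$.

{\it Lower bound.} If $\eps\ge\eps_0$, then by \eqref{far} the cells with $|y_i|\le R(\eps_0)$ carry half of $\eps$, and Lemma~\ref{near} applies. The same lemma applies if $\eps':=\sum_{|y_i|\le3}\pi_i\ge\eta\eps$, where $\eta$ is another small constant chosen below. So let $\eps<\eps_0$ and $\eps'<\eta\eps$.

We compare $K$ with the distant target $K^*=K\setminus B(x,1)$, whose hitting densities we denote by $q^*$. Put $\Gamma=M\setminus B(x,2)$ and $u=1/L$. By Lemma~\ref{surv} there is $R$, independent of $u$, such that
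\begin{equation}\label{half}
\int_{B(x,r)}p_u^D(x,z)\,m(dz)\ge F(u)/2,\qquad r=Ru^{1/\beta}.
\end{equation}
For small $\eps_0$ we have $r\le1/2$ and $T:=1-u-r^\beta\ge1/2$. The sets $K$ and $K^*$ coincide in the cells with $|y_i|>3$. If $N_i\le L$, then $1-T\le(1+R^\beta)\delta_i$, so $p_T(x,y_i)\approx p_1(x,y_i)$ by \eqref{slow}. Proposition~\ref{distant} and Lemma~\ref{cell}, applied to $K^*$, now give
$$
q^*(x,T;\Gamma)=q^*(x,T)-q^*(x,T;B(x,2))\ge c(\eps-\eps'-C\eps^2)-C\eps'.
$$
We fix $\eta$, and decrease $\eps_0$, so that the right side is at least $c\eps/2$. By \eqref{PH} in $M\setminus K^*$,
\begin{equation}\label{lowstar}
q^*(z,1-u;\Gamma)\ge c\eps,\qquad z\in B(x,r).
\end{equation}

It remains to discard the paths which meet $K\cap B(x,1)$ first. Let
$$
U=\sup\{q^*(z,s;\Gamma):\ |z|<1,\ 0<s\le1\}.
$$
We have $d(z,\Gamma)\ge1$ for $|z|<1$. So Lemma~\ref{cell}, Lemma~\ref{kernel}(c) and \eqref{L} give
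$$
U\le C\sum_i\pi_i\exp(CN_i^{1/\beta})\le C\eps\exp(CL^{1/\beta}).
$$
On $\{\sigma<\sigma_{K^*}\}$ we have $|X_\sigma|<1$. By the strong Markov property at $\sigma$, for every $z\in D$,
$$
q^*(z,s;\Gamma)\le q(z,s;\Gamma)+U\,\PP_z(\sigma\le1).
$$
This holds for almost every $s\le1$, and hence for all $s\le1$ by continuity. Combining it with \eqref{half}, \eqref{lowstar} and Lemma~\ref{thin}, we get
$$
q(x,1)\ge\int p_u^D(x,z)\,q(z,1-u;\Gamma)\,m(dz)\ge F(u)\,\eps\Big(c-CL^\gamma\exp(CL^{1/\beta})\,\eps^\kappa\Big).
$$
Since $\eps=e^{-bL/2}$ and $\beta>1$, the last bracket is at least $c/2$ if $\eps_0$ is small enough. As $F(u)\ge F(1)$, the proof is complete.
\end{proof}

\section{The leading term in Euclidean spaces}

In this section $X$ is the standard Brownian motion in $\R^n$, $n\ge1$, and $\varphi$ and $J$ are as in the Introduction.

\begin{thm}\label{asym}
Let $K\subset\R^n$ be closed, $x\notin K$ and $t>0$. If \eqref{D} holds, then
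\begin{equation}\label{asym1}
\Big|\frac{q(x,t)}{\PP_x(\sigma>t)}-J(x,t)\Big|\le\frac{C\,S(x,t)}{\log\big(2+1/(tS(x,t))\big)},
\end{equation}
where $C$ depends only on $n$ and $A$, and the right side is $0$ if $S(x,t)=0$. In particular, for $t\le d(x,K)^2$,
\begin{equation}\label{asym2}
|q(x,t)-J(x,t)|\le C(n)\,\frac t{d(x,K)^2}\,q(x,t).
\end{equation}
\end{thm}

By Theorem~\ref{main}, $S$ is comparable to the hazard rate, so \eqref{asym1} bounds a relative error.

\begin{proof}
Take $x=0$ and $t=1$. We use the cells of Section~3, with $m$ the Lebesgue measure and $N(y)=1+|y|^2$. Write $g_s(y)=p_s(0,y)$, $\dot g_s=\partial_sg_s$ and $\lambda(y)=|y|^2/2$. Then
\begin{equation}\label{osc}
\lambda g_1-\dot g_1=(\lambda-\tfrac12\Delta)g_1=\tfrac n2\,g_1 .
\end{equation}

{\it Step 1: bounds for $\varphi$.} We have $\varphi\le\sum_i\varphi_i$, where $\varphi_i$ is defined with $K_i$ in place of $K$. The function $\varphi_i$ is the equilibrium potential of $K_i$ for the form $\int(\frac12|\nabla f|^2+\lambda f^2)$, see \cite[Section 4.3]{FOT}. Let $\mu_i$ be its equilibrium measure. To bound the mass of $\mu_i$, multiply the minimizer for $\Cp_{\rho_i}(K_i)$ by a $\rho_i^{-1}$-Lipschitz cutoff which equals $1$ on $B_i$ and vanishes outside $B(y_i,2\rho_i)$. Since $\lambda\le C\rho_i^{-2}$ on that ball, we get $\mu_i(K_i)\le Ck_i$. By \eqref{osc}, $\frac n2\int g_1\varphi_i=\int g_1\,d\mu_i\le C\pi_i$. Thus $J\le C\eps$.

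We also have $q(0,1)/F(1)\le C\eps$. So in proving \eqref{asym1} we may assume that $\eps>0$ is as small as we wish. Let $\zeta>0$ be a small constant, depending on $n$ and $A$, and put
$$
u=\eps^\zeta,\qquad\ell=\zeta\log(1/\eps).
$$
We call $B_i$ {\it near} if $N_i\le\ell$ and {\it far} otherwise. On far cells $|z|\ge1$. On near cells $|z|^2\le\frac14\log(1/\eps)$, and $k_i\le C\eps^{-\zeta/2}\pi_i$. For $z$ in a near cell we claim that
\begin{equation}\label{small}
P_v(N\varphi)(z)\le C\,v^{-n/2}\eps^{1/20},\qquad0<v\le2.
\end{equation}
Indeed, where $|y|^2\le\log(1/\eps)$ we use $N(y)\le C\eps^{-1/2}\log(1/\eps)\,g_1(y)$ and $\int g_1\varphi\le C\eps$. Elsewhere we use $\varphi\le1$ and $g_v(y-z)\le Cv^{-n/2}e^{-|y|^2/16}$.

{\it Step 2: an identity.} Let $\bar q(s)=\int g_u(z)q(z,s)\,dz$ be the density of $\sigma$ under the initial law $g_u$. The process $\varphi(X_{s\wedge\sigma})-\int_0^{s\wedge\sigma}(\lambda\varphi)(X_r)\,dr$ is a martingale, and $\varphi=1$ on $K$. Taking expectations and differentiating, we find
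$$
\bar q(s)=\int\lambda\varphi\,P^D_sg_u-\frac d{ds}\int\varphi\,P_s^Dg_u .
$$
Here $P^D_sg_u(y)=g_{u+s}(y)-\EE_y[g_{u+s-\sigma}(X_\sigma);\sigma\le s]$. The last term may be differentiated under the integral, by Lemma~\ref{rep}, \eqref{star} and \eqref{sum}. Taking $s=1-u$ and using \eqref{osc}, we obtain
\begin{equation}\label{ident}
\bar q(1-u)=J+I+I',
\end{equation}
where
$$
I=\int\varphi(y)\,\EE_y\big[G(\sigma,X_\sigma,y);\sigma\le1-u\big]\,dy,\qquad I'=\int\varphi(y)\,q(y,1-u;g_u)\,dy,
$$
and $G(r,z,y)=\dot g_{1-r}(z)-\lambda(y)g_{1-r}(z)$.

{\it Step 3: $|I|+I'\le C\eps/\ell$.} On $\{X_\sigma\in Q_i\}$ we have $\sigma=\sigma_i$. Hence $|I|+I'\le\sum_i(I_i+I_i')$, where
$$
I_i=\int\varphi(y)\,\EE_y\big[|G(\sigma_i,X_{\sigma_i},y)|;\sigma_i\le1-u\big]dy,\qquad
I_i'=\sup_{B_i}g_u\int\varphi(y)\,q(y,1-u;Q_i)\,dy .
$$
Let $B_i$ be far, $z\in B_i$ and $0\le r<1$. We have
$$
G(r,z,y)=\frac12\Big(\frac{|z|^2}{(1-r)^2}-\frac n{1-r}-|y|^2\Big)(1-r)^{-n/2}\exp\Big(-\frac{r|z|^2}{2(1-r)}\Big)g_1(z).
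$$
The first bracket is at most $C(1-r)^{-2}(1+rN_i+N_i|y-y_i|^2)$ in absolute value. Since $|z|\ge1$, the exponential absorbs the negative powers of $1-r$. Therefore
$$
|G(r,z,y)|\le C\,e^{-crN_i}\big(1+N_i|y-y_i|^2\big)\,g_1(y_i).
$$
By \eqref{rev} and \eqref{W}, for every integer $j\ge1$,
$$
\int\big(1+N_i|y-y_i|^2\big)\,\PP_y(\sigma_i\le j\delta_i)\,dy\le Cj\,W_i(j\delta_i)\le Cj^2\delta_ik_i .
$$
Summing over the events $\{(j-1)\delta_i\le\sigma_i<j\delta_i\}$, we get $I_i\le C\delta_i\pi_i$. Also $\sup_{B_i}g_u\le C\delta_ig_1(y_i)$, so the second bound in \eqref{star}, with $a=\delta_i/4$, gives $I_i'\le C\delta_i\pi_i$. As $\delta_i<1/\ell$, the far cells contribute at most $C\eps/\ell$.

Let $B_i$ be near. For $r\le1-u$ we have $|G(r,z,y)|\le Cu^{-n/2-1}N(y)$. By \eqref{rev},
$$
I_i\le Cu^{-n/2-1}\,\EE_m\big[P_{1-\sigma_i}(N\varphi)(X_{\sigma_i});\sigma_i\le1\big].
$$
Put $v=\eps^{1/(10n+20)}$. On $\{\sigma_i\le1-v\}$ we use \eqref{small} and $W_i(1)\le Ck_i$. On $\{1-v<\sigma_i\le1\}$ the integrand is at most $C\ell$, and this event has $\PP_m$-measure at most $Cvk_i$, by \eqref{star} applied to $K_i$. Hence
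$$
I_i\le Cu^{-n/2-1}k_i\big(v^{-n/2}\eps^{1/20}+\ell v\big)\le Cu^{-n/2-1}\ell\,v\,k_i .
$$
The first bound in \eqref{star} gives $q(y,1-u;Q_i)\le Ck_i\,g_2(y-y_i)$. So $I_i'\le Cu^{-n/2}\eps^{1/20}k_i$ by \eqref{small}. Recall that $k_i\le C\eps^{-\zeta/2}\pi_i$. For small $\zeta$ the near cells thus contribute at most $C\eps\sqrt v\le C\eps/\ell$.

{\it Step 4: return to the starting point.} By Lemma~\ref{thin}, for small $\zeta$,
\begin{equation}\label{flat}
1-F(1)/F(u^2)\le C\sqrt u .
\end{equation}
Let $\nu=p^D_{u^2}(0,\cdot)/F(u^2)$ and $f=p^D_u(0,\cdot)/F(u^2)=P^D_{u-u^2}\nu$. Then $\nu$ is a probability density, and $\int|z|\nu(z)\,dz\le Cu$ by Lemma~\ref{surv}. Hence $\|P_{u-u^2}\nu-g_u\|_1\le C\sqrt u$. By \eqref{flat}, also $\|P_{u-u^2}\nu-f\|_1=1-F(u)/F(u^2)\le C\sqrt u$. Thus $\|f-g_u\|_1\le C\sqrt u$.

For $|z|\le u^{1/4}$, Lemma~\ref{cell} and \eqref{L} give
$$
q(z,1-u)\le C\sum_i\pi_i\exp\big(u^{1/4}|y_i|\big)\le C\eps .
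$$
For other $z$ we use $q(z,1-u)\le C$. By Lemma~\ref{surv}, the functions $f$ and $g_u$ have mass at most $C\exp(-c/\sqrt u)\le C\eps^2$ in that region. Consequently
$$
\frac{q(0,1)}{F(u^2)}=\int f(z)\,q(z,1-u)\,dz=\bar q(1-u)+O(\eps\sqrt u).
$$
Together with \eqref{ident}, Step~3 and \eqref{flat}, this proves \eqref{asym1}.

Finally, let $d=d(0,K)\ge1$. Then \eqref{D} holds with $A=A(n)$, by Proposition~\ref{doubling}(a) below. Both $\eps$ and $1-F(1)$ are at most $Ce^{-cd^2}$, and $q(0,1)\approx\eps$ by Proposition~\ref{distant}. So \eqref{asym2} follows from \eqref{asym1}.
\end{proof}

\begin{rem}
The order of the error is optimal. Take $n=1$, $x=0$, $t=1$ and $K=[d,\infty)$, so that $q(0,1)=d\,g_1(d)$. On $(-\infty,d)$ we have $\varphi''=y^2\varphi$, which gives $\varphi'(d-)=d-1/(2d)+O(d^{-3})$. By \eqref{osc} and integration by parts,
$$
J=\tfrac12g_1(d)\big(\varphi'(d-)+d\big)+\tfrac12\int_d^\infty g_1=q(0,1)\Big(1+\frac1{4d^2}+O(d^{-4})\Big).
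$$
\end{rem}

\section{Applications}

\subsection{Survival probabilities}

\begin{prop}\label{doubling}
Condition \eqref{D} holds, with $A$ independent of $K$, $x$ and $t$, in each of the following cases:

{\rm(a)} $t\le d(x,K)^\beta$; moreover, in this case $F(t)\ge c$;

{\rm(b)} $X$ is Brownian motion in $\R^n$, $K$ is convex, and $x\notin K$ and $t>0$ are arbitrary;

{\rm(c)} $X$ is Brownian motion in $\R^n$, $K\subset\bar B(0,a)$, $|x|\ge2a$, and $t>0$ is arbitrary.
\end{prop}

\begin{proof}
Let $d=d(x,K)$.

(a) By \eqref{tail}, the strong Markov property at $\sigma$ gives, for $s\le\eta d^\beta$ and small $\eta$,
$$
\PP_x(\sigma\le s)\le2\,\PP_x\big(d(x,X_s)\ge d/2\big)\le1/2 .
$$
A bounded number of applications of \eqref{PH} with $f=1$ then yields $F(8d^\beta)\ge c$.

(b) Place the origin at the point of $K$ nearest to $x$. Then $K/2\subset K$. For $s\ge2d^2$, scaling and \eqref{PH}, applied along the segment from $x$ to $x/2$, give
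$$
F(4s)=\PP_{x/2}(\sigma_{K/2}>s)\ge\PP_{x/2}(\sigma>s)\ge cF(s-d^2)\ge cF(s).
$$
For $s\le2d^2$ we have $F(4s)\ge c$ by the proof of (a).

(c) Let $a=1$. For $n\ge3$ the unit ball is never hit with probability at least $1/2$. For $n=1$ we may replace $K$ by its convex hull. Let $n=2$. We use the known bound for the disc (see \cite[Section 4.1]{BMR}),
$$
\PP_z(\sigma>s)\ge\PP_z(\sigma_{\bar B(0,1)}>s)\ge c\Big(1\wedge\frac{\log|z|}{\log(1+\sqrt s)}\Big),\qquad|z|\ge2 .
$$
Let $A$ be large. For $s\le A^2$ we get $F(s)\ge c/\log A\ge1/A$, so $F(s/2)\le AF(s)$. Now let $s>A^2$, and assume inductively that $F(s/4)\le AF(s/2)$. By the Markov property at time $s/4$,
$$
\PP_x\big(\sigma>s/2,\ |X_{s/2}|\le2\sqrt s/A\big)\le CA^{-2}F(s/4)\le F(s/2)/2 .
$$
From any point $z$ with $|z|\ge2\sqrt s/A$, the process survives for time $s/2$ with probability at least $c/\log A$. Hence $F(s)\ge cF(s/2)/(2\log A)\ge F(s/2)/A$.
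\end{proof}

A further class is provided by Gyrya and Saloff-Coste \cite[Chapter 5]{GyS}. Let $D$ be an unbounded inner uniform domain in a Dirichlet space of Harnack type ($\beta=2$) which admits a carr\'e du champ. Let $h$ be its harmonic profile, that is, a positive harmonic function vanishing on the boundary. Then
\begin{equation}\label{profile}
\PP_x(\sigma>t)\approx h(x)/h(x_{\sqrt t}),
\end{equation}
where $x_r$ is a point within inner distance $Cr$ of $x$ and at distance at least $cr$ from $K$. By the Harnack inequality $h(x_r)\approx h(x_{2r})$. So \eqref{D} holds for all $x\in D$ and $t>0$, and Theorem~\ref{main} gives
$$
q(x,t)\approx\frac{h(x)}{h(x_{\sqrt t})}\,S(x,t)
$$
in the whole range of both variables.

We also record an estimate of the distribution function, in which there is again no loss in the exponent.

\begin{cor}
For every closed set $K$ and $t\le d(x,K)^\beta$, with $\rho=\rho_t(d(x,y))$,
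$$
\PP_x(\sigma\le t)\approx\int_Mp_t(x,y)\,\frac{\rho^\beta\Cp_\rho\big(K\cap\bar B(y,\rho)\big)}{V(y,\rho)}\,m(dy).
$$
\end{cor}

\begin{proof}
Let $t=1$. Summing \eqref{land} and integrating the bound of Lemma~\ref{cell} over $s$, we get $\PP_x(\sigma\le1)\approx\sum_i\delta_i\pi_i$. Now apply Lemma~\ref{cover}.
\end{proof}

\subsection{Small targets and Bessel processes}

Let $o\in M$ and $\rho=\rho_t(d(x,o))$, and suppose that $K\subset\bar B(o,\rho)$. Then $K$ meets only a bounded number of cells, on which the heat kernel is comparable to $p_t(x,o)$. Under \eqref{D}, Theorem~\ref{main} therefore takes the form
\begin{equation}\label{three}
q(x,t)\approx\PP_x(\sigma>t)\,\Cp_\rho(K)\,p_t(x,o).
\end{equation}

This explains the formulas of \cite{BMR}. Let $X$ be the Bessel process of index $\mu\ge0$ on $M=[0,\infty)$, with $m(dy)=y^{2\mu+1}dy$. Let $K=\{1\}$, $x>1$ and $\rho=t/\sqrt{t+(x-1)^2}$. We apply \eqref{profile} to the half-line $(1,\infty)$, where $h(x)=1-x^{-2\mu}$ for $\mu>0$ and $h(x)=\log x$ for $\mu=0$. In terms of modified Bessel functions, the three factors in \eqref{three} are
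$$
\PP_x(\sigma>t)\approx\frac{h(x)}{h(x+\sqrt t)},\qquad
\Cp_\rho(\{1\})=\frac1{2I_\mu(\sqrt2/\rho)K_\mu(\sqrt2/\rho)},
$$
$$
p_t(x,1)=\frac{x^{-\mu}}t\,e^{-(x^2+1)/2t}I_\mu(x/t)\approx\frac{e^{-(x-1)^2/2t}}{t^{1/2}(t+x)^{\mu+1/2}}.
$$
The capacity is comparable to $1+1/\rho$ if $\mu>0$, and to $1/\log(1+\rho)$ if $\mu=0$. For all $x>1$ and $t>0$ we obtain
$$
q(x,t)\approx\frac{x-1}x\,\frac{e^{-(x-1)^2/2t}}{t^{3/2}(t+x)^{\mu-1/2}},\qquad\mu>0,
$$
$$
q(x,t)\approx\frac{\log x}{\log(x+\sqrt t)\,\log(1+\rho)}\,\frac{e^{-(x-1)^2/2t}}{t^{1/2}(t+x)^{1/2}},\qquad\mu=0.
$$
These are the estimates of \cite{BMR}. (For $0<\mu<1/2$, the sum $t^{\mu-1/2}+x^{\mu-1/2}$ printed in the preprint version has to be read as $(t+x)^{\mu-1/2}$, in agreement with the lemmas there.) The two logarithms in the denominator thus have different origins: one comes from survival and the other from capacity.

\subsection{Fractal targets}

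Let $K\subset\R^n$ be Ahlfors regular of dimension $\alpha>n-2$. This means that the Hausdorff measure satisfies $\mathcal H^\alpha(K\cap B(y,r))\approx r^\alpha$ for $y\in K$ and $r\le\diam K$.

\begin{cor}
If $t\le(\diam K)^2$ and \eqref{D} holds, then for Brownian motion
$$
q(x,t)\approx\PP_x(\sigma>t)\int_K\Big(\frac{|x-y|+\sqrt t}{t}\Big)^{\alpha+2-n}p_t(x,y)\,\mathcal H^\alpha(dy).
$$
The constants depend also on $\alpha$ and on the regularity constants of $K$.
\end{cor}

\begin{proof}
Let $y\in K$ and $r\le\diam K$. Since $\alpha>n-2$, the restriction of $\mathcal H^\alpha$ to $K\cap\bar B(y,r)$ has energy at most $Cr^{2\alpha+2-n}$ with respect to the kernel of $(r^{-2}-\frac12\Delta)^{-1}$. With Lemma~\ref{local} this gives $\Cp_r(K\cap\bar B(y,r))\approx r^{n-2}$.

Now let $t=1$. For every cell $B_i$ which meets $K$, there is a cell $B_j$ within distance $C\rho_i$ of it with $k_j\approx\rho_i^{n-2}$. Hence $\eps\approx\sum_{K_i\ne\emptyset}\rho_i^{n-2}p_1(x,y_i)$. This sum is comparable to the integral, because $\mathcal H^\alpha(K\cap B(y_i,2\rho_i))\approx\rho_i^\alpha$ and these balls have bounded overlap.
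\end{proof}

For example, let $K$ lie in a hyperplane, and let the orthogonal projection of $x$ onto that hyperplane belong to $K$. With $d=d(x,K)$ fixed, we get
$$
q(x,t)\approx t^{(n-\alpha)/2-2}\,e^{-d^2/2t},\qquad t\to0 .
$$
So the power of $t$ in front of the exponential determines the dimension of the target.

\section{Appendix}

\subsection{Comparison of heat kernels}

\begin{proof}[Proof of Lemma~\ref{kernel}]
(a) Use \eqref{HK} with both volumes centred at $z$, the doubling property of $V$, and the inequality
$$
\Phi(d(w',z),\Lambda'u)\le2\Lambda^{1-\theta}\big(\Phi(d(w,w'),u)+\Phi(d(w,z),u)\big).
$$
It suffices that $2b_1\Lambda^{1-\theta}\le\min(b,b_2/2)$. For the rest of the proof we fix such an integer $\Lambda\ge2$ for $b=1$, and we write $\Phi=\Phi(d(x,y),t)$.

(b) We may assume that $h>0$. Given $n\ge1$ and $\tau>0$, let $(Y_0,\dots,Y_n)$ be the bridge from $Y_0=x$ to $Y_n=y$, with density $\prod_jp_\tau(Y_{j-1},Y_j)/p_{n\tau}(x,y)$. Put $\Phi_j=\Phi(d(Y_{j-1},Y_j),\tau)$. By the semigroup property, for each $j$ and each $v>-\tau$,
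\begin{equation}\label{insert}
\frac{p_{n\tau+v}(x,y)}{p_{n\tau}(x,y)}=\EE\Big[\frac{p_{\tau+v}(Y_{j-1},Y_j)}{p_\tau(Y_{j-1},Y_j)}\Big].
\end{equation}

For the lower bound take $n=\lceil(\Lambda-1)t/h\rceil$, $\tau=t/n$ and $v=h$. Then $(\tau+h)/\tau\in[\Lambda,\Lambda+1]$. By (a) with $w=w'$, the ratio under the expectation is at least $c\exp(b_2\Phi_j/2)$. We average over $j$. The function $\ell\mapsto\exp(b_2\Phi(\ell,\tau)/2)$ is convex and increasing, the mean of $d(Y_{j-1},Y_j)$ is at least $d(x,y)/n$, and $\Phi(d(x,y)/n,t/n)=\Phi/n$. Hence \eqref{insert} is at least $c\exp(b_2\Phi/2n)$, and $1/n\ge h/(\Lambda t)$.

For the upper bound take $n=\lfloor(t+h)/2h\rfloor$, $\tau=(t+h)/n$ and $v=-h$. Then $h\le\tau/2$ and $1/n\le4h/t$. Applying (a) to each step and then \eqref{HK}, we get
$$
\EE\exp\Big(\frac{b_2}2\sum_j\Phi_j\Big)\le C^n\,\frac{p_{\Lambda(t+h)}(x,y)}{p_{t+h}(x,y)}\le C^{n+1}e^{b_1\Phi}.
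$$
By Jensen's inequality $\sum_j\EE\Phi_j\le C(n+\Phi)$, so $\EE\Phi_j\le C(1+\Phi/n)$ for some $j$. By \eqref{HK}, the ratio under the expectation in \eqref{insert} is at least $c\exp(-C\Phi_j)$. Using Jensen's inequality again, we obtain $p_t(x,y)\ge c\,e^{-C\Phi/n}p_{t+h}(x,y)$.

(c) Let $k=1+d(y,y')/\rho$ and $\tau=k\rho^\beta=kt/N$. If $\tau\ge t/\Lambda$, then $N\le\Lambda k$ and the claim follows from \eqref{HK}. Otherwise note that $\Phi(d(y,y'),\tau)\le k$. So (a) gives $p_\tau(y',z)\le Ce^kp_{\Lambda\tau}(y,z)$ for all $z$. Integrating against $p_{t-\tau}(x,z)$ and using (b), we get
$$
p_t(x,y')\le Ce^k\,p_{t+(\Lambda-1)\tau}(x,y)\le Ce^{Ck}\,p_t(x,y).
$$

(d) If $s\le t/\Lambda$, then $b_1\Phi\le\frac{b_2}2\Phi(d(x,y),s)$, and the claim follows from \eqref{HK} and the doubling property of $V$. If $s>t/\Lambda$, divide $[s,t]$ into $\Lambda$ equal parts and apply the lower bound of (b) on each of them.
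\end{proof}

\subsection{The cells}

We use the notation of Section~3.

\begin{lem}\label{cover}
The cells $B_i$ form a locally finite cover of $M$. For each fixed $R$ the balls $B(y_i,R\rho_i)$ have bounded overlap, and \eqref{sum} holds. If the integrand in \eqref{S} is multiplied by $\rho^\beta$, then the integral is comparable to $\sum_i\delta_i\pi_i$.
\end{lem}

\begin{proof}
Let $y\in M$. By maximality, $B(y,\rho(y)/3)$ meets some $B(y_i,\rho_i/3)$. Then $d(y,y_i)\le1$, so $\rho(y)\le2\rho_i$ and $y\in B_i$. If $d(y,y_i)\le R\rho_i$, then $\rho_i\approx\rho(y)$. Since the balls $B(y_i,\rho_i/3)$ are disjoint and $m$ is doubling, this gives the bounded overlap, and local finiteness follows as well. By Lemma~\ref{local},
$$
\sum_{N_i\le R}k_i\le CR\sum_{N_i\le R}V(y_i,\rho_i/3)\le CR\,V(x,R^{1/\theta}+1)\le CR^\gamma .
$$

Let $y\in B_i$. The set $K\cap\bar B(y,\rho(y))$ is covered by a bounded number of sets $K_j$ with $d(y_i,y_j)\le C\rho_i$. For these $j$ we have $\rho_j\approx\rho(y)$ and, by Lemma~\ref{kernel}(c), $p_1(x,y_j)\approx p_1(x,y)$. So the integral in \eqref{S} over $B_i$ is at most $C\sum_j\pi_j$. Summing over $i$, we get $S(x,1)\le C\eps$.

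Conversely, cover $B_i$ by a bounded number of balls $\bar B(z,\rho_i/8)$ with $z\in B_i$. For one of them, $\Cp_{\rho_i}(K\cap\bar B(z,\rho_i/8))\ge ck_i$. If $y\in B(z,\rho_i/8)$, then $\rho(y)\ge\rho_i/3$, so $\bar B(y,\rho(y))$ contains this ball. Hence the integral in \eqref{S} over $B(y_i,2\rho_i)$ is at least $c\pi_i$. By bounded overlap, $S(x,1)\ge c\eps$. Both arguments are unchanged by the additional factor $\rho(y)^\beta\approx\delta_i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBK} M.~T. Barlow, R.~F. Bass and T.~Kumagai, Stability of parabolic Harnack inequalities on metric measure spaces, {\it J. Math. Soc. Japan} 58 (2006), 485--519.

\bibitem{BGK} M.~T. Barlow, A.~Grigor'yan and T.~Kumagai, On the equivalence of parabolic Harnack inequalities and heat kernel estimates, {\it J. Math. Soc. Japan} 64 (2012), 1091--1146.

\bibitem{BPP} I.~Benjamini, R.~Pemantle and Y.~Peres, Martin capacity for Markov chains, {\it Ann. Probab.} 23 (1995), 1332--1346.

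\bibitem{BMR} T.~Byczkowski, J.~Ma\l{}ecki and M.~Ryznar, Hitting times of Bessel processes, {\it Potential Anal.} 38 (2013), 753--786; arXiv:1009.3513.

\bibitem{BR} T.~Byczkowski and M.~Ryznar, Hitting distributions of geometric Brownian motion, {\it Studia Math.} 173 (2006), 19--38.

\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda, {\it Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, Berlin, 2011.

\bibitem{GSC} A.~Grigor'yan and L.~Saloff-Coste, Hitting probabilities for Brownian motion on Riemannian manifolds, {\it J. Math. Pures Appl.} 81 (2002), 115--142.

\bibitem{GyS} P.~Gyrya and L.~Saloff-Coste, Neumann and Dirichlet heat kernels in inner uniform domains, {\it Ast\'erisque} 336 (2011).

\bibitem{HM} Y.~Hamana and H.~Matsumoto, The probability distributions of the first hitting times of Bessel processes, {\it Trans. Amer. Math. Soc.} 365 (2013), 5237--5257.

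\bibitem{Ha} R.~S. Hamilton, A matrix Harnack estimate for the heat equation, {\it Comm. Anal. Geom.} 1 (1993), 113--126.

\bibitem{Hunt} G.~A. Hunt, Some theorems concerning Brownian motion, {\it Trans. Amer. Math. Soc.} 81 (1956), 294--319.

\bibitem{LL} L.~Li and S.~Lou, On hitting time distributions of Markov processes with sub-Gaussian heat kernel bounds, preprint (2026), arXiv:2608.16170.

\bibitem{LY} P.~Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, {\it Acta Math.} 156 (1986), 153--201.

\bibitem{LYD} Li--Yau inequalities on Dirichlet spaces, preprint (2026), arXiv:2612.09973.

\bibitem{Sp} F.~Spitzer, Electrostatic capacity, heat flow, and Brownian motion, {\it Z. Wahrscheinlichkeitstheorie verw. Gebiete} 3 (1964), 110--121.

\bibitem{U1} K.~Uchiyama, Asymptotics of the densities of the first passage time distributions for Bessel diffusions, {\it Trans. Amer. Math. Soc.} 367 (2015), 2719--2742.

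\bibitem{U2} K.~Uchiyama, The Brownian hitting distributions in space-time of bounded sets and the expected volume of the Wiener sausage for a Brownian bridge, {\it Proc. Lond. Math. Soc.} 116 (2018), 575--628; arXiv:1406.1307.

\end{thebibliography}

\end{document}
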